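\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremann}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
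\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}
\title[Principal polarizations over finite fields]{Locally compact modules and \linebreak principal polarizations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe attached to each isogeny class of abelian varieties over a finite field an obstruction to the existence of a principally polarized member. Its value was known for ordinary classes, for surfaces, and under various conditions which force it to vanish. We evaluate it for every isogeny class, in terms of the Weil polynomial. This also determines the kernels of all polarizations up to Jordan--H\"older equivalence. The proof is phrased in terms of locally compact modules which are their own Pontryagin dual. For a family of supersingular classes the obstruction turns out to be a Legendre symbol.
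\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a finite field with $q$ elements and characteristic $p$. By the theorem of Honda and Tate, an isogeny class $\CC$ of abelian varieties over $k$ is described by a list of Weil numbers with multiplicities. It is natural to ask how one can read off from this list whether
\[
\CC\text{ contains a principally polarized variety.}
\]
Over an algebraically closed field there is always such a variety. Over $k$ there need not be one, and then $\CC$ contains no Jacobian.

Howe answered the question for ordinary classes \cite{Howe95}, using Deligne's description of ordinary varieties by lattices. For an arbitrary class he showed in \cite{Howe96} that the answer is governed by an element $I_{\CC}$ of a finite $2$-torsion group. He computed the group and gave sufficient conditions for the vanishing of the element, but left its value undetermined in general. Dimension two was later completed by Howe, Maisner, Nart and Ritzenthaler \cite{HMNR}. There are also descriptions of polarizations for almost ordinary varieties \cite{OS}, and for classes with commutative endomorphism algebra which admit canonical liftings \cite{BKM}. As far as we know, the general case has remained open. We settle it here, with no restriction on the dimension, the characteristic, the Newton polygon or the endomorphism algebra.

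Let $\pi$ be a Weil $q$-number. Put $\bar\pi=q/\pi$, $K=\bQ(\pi)$ and $K^+=\bQ(\pi+\bar\pi)$. The simple variety belonging to $\pi$ has dimension $\frac12e[K:\bQ]$, where $e$ is the index of its endomorphism algebra. If $\pi$ is not real, the words split, inert and ramified, applied to a prime of $K$, will always refer to the extension $K/K^+$. We call $\pi$ \emph{rigid} if it is not real and every prime dividing $\pi-\bar\pi$ is split. In that case all primes above $p$ are split. Choose a set $\Sigma$ containing one prime from each conjugate pair above $p$, and define
\begin{equation}\label{eq:Nd}
N_\Sigma\coloneqq\prod_{w\in\Sigma}\Nm_{K_w/\bQ_p}(\pi-\bar\pi),\qquad
d_\Sigma\coloneqq e\sum_{w\in\Sigma}[K_w:\bQ_p]\,\frac{w(\pi)}{w(q)}.
\end{equation}
The number $d_\Sigma$ is an integer. The $p$-adic number $N_\Sigma$ is in fact a non-zero rational integer (Lemma \ref{lem:rigid}), so it has a sign. We put
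\[
\varepsilon(\pi)\coloneqq(-1)^{d_\Sigma}\,\sgn(N_\Sigma)^{e}.
\]

\begin{theoremann}\label{thm:A}
For rigid $\pi$, the sign $\varepsilon(\pi)$ does not depend on $\Sigma$. The simple isogeny class belonging to a Weil number $\pi$ fails to contain a principally polarized variety if and only if $\pi$ is rigid and $\varepsilon(\pi)=-1$.
\end{theoremann}

That non-rigid Weil numbers are unobstructed is due to Howe \cite{Howe96}. The new part is the formula for the sign, which is Theorem \ref{thm:sign} below. Corollary \ref{cor:middle} shows how it specializes to a congruence of the kind found in \cite{Howe95}.

Now let $\CC$ be the class of $B_1^{n_1}\times\cdots\times B_r^{n_r}$, where $n_i\geq1$ and the $B_i$ are simple and pairwise non-isogenous, with Weil numbers $\pi_i$ and fields $K_i=\bQ(\pi_i)$. Let
\[
R\coloneqq\bZ[F,V]\subset K_1\times\cdots\times K_r,\qquad F=(\pi_i)_i,\quad V=(\bar\pi_i)_i,
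\]
with the involution exchanging $F$ and $V$. For non-real $\pi_i$, let $U_i$ be the set of maximal ideals of $R$ lying below an inert prime of $K_i$ which does not divide $\pi_i-\bar\pi_i$. Form the graph whose vertices are the non-real $\pi_i$, with an edge between $\pi_i$ and $\pi_j$ if $U_i\cap U_j\neq\varnothing$. Concretely, an edge means that $\pi_i$ and $\pi_j$, reduced modulo two such primes of the same residue characteristic $\ell$, have the same minimal polynomial over $\bF_\ell$. This forces $\ell$ to divide a resultant, so finding the graph is a finite computation. We call a connected component $\Gamma$ \emph{rigid} if all its vertices are rigid, and then put
\[
\varepsilon(\Gamma)\coloneqq\prod_{\pi_i\in\Gamma}\varepsilon(\pi_i)^{n_i}.
\]

\begin{theoremann}\label{thm:B}
The class $\CC$ contains a principally polarized variety if and only if $\varepsilon(\Gamma)=1$ for every rigid component $\Gamma$.
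\end{theoremann}

This is the case $\mu=0$ of the next result, which supplies all the information encoded in $I_\CC$. For a finite subgroup scheme $G$ of a member of $\CC$, let $m_\fm(G)$ be the number of its Jordan--H\"older factors killed by the maximal ideal $\fm\subset R$. Write $U_\Gamma$ for the union of the $U_i$ with $\pi_i\in\Gamma$.

\begin{theoremann}\label{thm:C}
Let $\mu$ be a finitely supported function from the maximal ideals of $R$ to $\bZ_{\geq0}$. Some member of $\CC$ has a polarization $\lambda$ with $m_\fm(\ker\lambda)=\mu(\fm)$ for all $\fm$ if and only if
\begin{enumerate}
\item $\mu(\fm)=\mu(\bar\fm)$ for all $\fm$,
\item $\mu(\fm)$ is even whenever $\fm=\bar\fm$ and $\fm$ belongs to no $U_i$, and
\item $\prod_{\fm\in U_\Gamma}(-1)^{\mu(\fm)}=\varepsilon(\Gamma)$ for every rigid component $\Gamma$.
\end{enumerate}
In particular, the least degree of a polarization in $\CC$ is the product of the numbers $\min_{\fm\in U_\Gamma}\#(R/\fm)$ over the rigid components with $\varepsilon(\Gamma)=-1$.
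\end{theoremann}

The three theorems are proved in \S\ref{sec:computation}. The last two sections give obstructed classes which are far from ordinary: an absolutely simple fourfold of $p$-rank zero, and simple supersingular varieties of unbounded dimension.

Our language of adelic blocks comes from the work of Braunling, Henrard and van Roosmalen \cite{BHR}, which builds on Clausen \cite{Clausen} and Arndt--Braunling \cite{AB}. They cut a locally compact module into a compact piece, an \emph{adelic block} and a discrete piece. The two outer pieces are invisible to $K$-theory. What survives in degree one is the id\`ele class group, with the infinite places included. We use a similar filtration for modules with an alternating Pontryagin self-duality. Here the compact and the discrete piece are dual to each other, so they cancel modulo $2$. This cancellation is loosely analogous to the Eilenberg swindle. We need only the id\`ele class of a determinant, and no $K$-theory spectra occur in the proofs.

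The kernel of a polarization is, away from $p$, what remains of the adelic Tate module once a compact and a discrete piece have been removed. We complete the Tate module to an adelic block with a discrete Lagrangian, using a lift to characteristic zero. The class of this block is trivial, and this moves the obstruction to the infinite places, where it is a signature. The lift is not canonical and requires an isogeny and a field extension, but the parity of the signature can be expressed through $\pi$ alone.

Several ingredients have earlier counterparts. Propositions \ref{prop:kernels} and \ref{prop:variation} are in substance due to Howe \cite{Howe96}; we include proofs in the form we need. Obtaining a product formula for a polarized variety from a CM lift is the idea behind the vanishing of Kottwitz's invariant \cite{Kottwitz}, and Theorem \ref{thm:sign} can be regarded as an explicit formula of that kind. Parities of Jordan--H\"older multiplicities, and graphs built from common factors modulo primes, also appear in the work of Bayer-Fluckiger and Taelman on isometries of unimodular lattices \cite{BFT,BF}.

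\section{Structure theory}

\textit{Conventions.} We write $\bT=\mathbb{R}/\bZ$. A prime of a number field is identified with its normalized valuation. In this section, $R$ is any commutative ring with an involution $r\mapsto\bar r$, and it carries the discrete topology. A maximal ideal $\fm$ is \emph{unitary} if $\fm=\bar\fm$ and the involution acts non-trivially on $R/\fm$. For an $R$-module $M$ of finite cardinality, $m_\fm(M)$ is the Jordan--H\"older multiplicity of $R/\fm$.

\begin{definition}
A \emph{symplectic module} is a locally compact $R$-module $X$ with a continuous biadditive map $b\colon X\times X\to\bT$ which identifies $X$ with its Pontryagin dual and satisfies
\[
b(x,x)=0,\qquad b(rx,y)=b(x,\bar ry).
\]
A closed submodule $C$ is \emph{isotropic} if $C\subseteq C^\perp$, and \emph{Lagrangian} if $C=C^\perp$.
\end{definition}

Suppose $C$ is compact, open and isotropic. Then $C^\perp$ is compact and open as well. In the filtration
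\[
C\subseteq C^\perp\subseteq X,
\]
the bottom piece $C$ is compact, the top piece $X/C^\perp$ is its discrete dual, and the middle piece $C^\perp/C$ is a finite symplectic module.

\begin{lemma}\label{lem:ends}
If $\fm=\bar\fm$, the parity of $m_\fm(C^\perp/C)$ does not depend on the compact open isotropic submodule $C\subseteq X$.
\end{lemma}

\begin{proof}
By passing to the intersection, it suffices to compare $C$ with a smaller $C'$. The finite modules $C/C'$ and $C'^\perp/C^\perp$ are dual under $b$. Hence
\[
m_\fm(C'^\perp/C')=m_\fm(C^\perp/C)+m_\fm(C/C')+m_{\bar\fm}(C/C').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:anisotropic}
A finite symplectic module $M$ with no non-zero isotropic submodule is a direct sum of modules $R/\fm$ for pairwise distinct unitary ideals $\fm$.
\end{lemma}

\begin{proof}
A simple submodule $S$ has $S\cap S^\perp=0$ and therefore splits off. So $M$ is an orthogonal sum of simple symplectic modules, and their annihilators satisfy $\fm=\bar\fm$. Fix such an $\fm$, and let $\ell$ be the characteristic of $\kappa=R/\fm$. On the $\fm$-isotypic part $M_\fm$ we can write $b=\frac1\ell\Tr_{\kappa/\bF_\ell}\circ h$ with a unique skew-hermitian form $h$ over $\kappa$. A vector $x$ with $h(x,x)=0$ spans an isotropic submodule, so it is zero.

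If the involution were trivial on $\kappa$, then $b(cx,cx)=0$ would give $\Tr(c^2h(x,x))=0$ for all $c\in\kappa$. The squares generate $\kappa$ additively, so $h(x,x)=0$ for all $x$, which is impossible. Thus $\fm$ is unitary. The norm from $\kappa$ to its fixed field is surjective, so a skew-hermitian form in two or more variables has a non-zero isotropic vector. Hence $M_\fm$ is one-dimensional.
\end{proof}

\begin{lemma}\label{lem:restriction}
Let $K$ be a CM field, $R\to\OO_K$ a homomorphism of rings with involution, and $M$ a finite symplectic $\OO_K$-module. For every unitary ideal $\fm\subset R$,
\[
m_\fm(M)\equiv\sum_{w\mid\fm,\ w\text{ inert}}m_w(M)\pmod 2 .
\]
\end{lemma}

\begin{proof}
We have $m_\fm(M)=\sum_{w\mid\fm}f_w\,m_w(M)$, where $f_w=[\OO_K/w:R/\fm]$. If $w\neq\bar w$, then $w$ and $\bar w$ contribute equally, because $M$ is self-dual. If $w=\bar w$, conjugation is non-trivial on $R/\fm$, hence on $\OO_K/w$, so $w$ is inert. The Galois group of $\OO_K/w$ over $R/\fm$ is then a subgroup of a cyclic group which misses its element of order two. So $f_w$ is odd.
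\end{proof}

\section{Recollections on polarizations}\label{sec:recollections}

A polarization is a homomorphism $\lambda\colon A\to A^\vee$ over $k$ which over $\bar k$ comes from an ample line bundle. Put $T^pA=\prod_{\ell\neq p}T_\ell A$ and $\End^0A=\End A\otimes\bQ$. We fix an isomorphism $\overline{\bQ}_p\cong\bC$ and identify $\bar k$ with the residue field of $\overline{\bQ}_p$. This also embeds the roots of unity of $\bar k$ into $\bT$. We shall use the following standard results.

\begin{enumerate}
\item[(R1)] (Tate \cite{Tate}.) Let $A$ be isogenous to a power of a simple variety with non-real Weil number $\pi$. Then $E=\End^0A$ is central simple over $K=\bQ(\pi)$. For $\ell\neq p$, the algebra $E\otimes\bQ_\ell$ consists of all $K\otimes\bQ_\ell$-linear endomorphisms of $T_\ell A\otimes\bQ$. At $w\mid p$ the invariant of $E$ is $[K_w:\bQ_p]\,w(\pi)/w(q)$ modulo $\bZ$, and $e$ is the least common denominator of these invariants.

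\item[(R2)] (Mumford \cite[\S23]{Mumford}.) The kernel of a polarization $\lambda$ carries the commutator pairing of the theta group. If this pairing is trivial on a subgroup scheme $G$, then $\lambda$ is the pullback of a polarization of $A/G$. It is trivial on every subgroup scheme of prime order. The group $M(\lambda)$ of $\bar k$-points of the prime-to-$p$ part of $\ker\lambda$, with its pairing, is $(T^pA)^\perp/T^pA$, formed in $T^pA\otimes\bQ$ with respect to the Weil pairing of $\lambda$.

\item[(R3)] (\cite[\S\S20--21]{Mumford}.) The Rosati involution of a polarization $\lambda_0$ is positive and exchanges the Frobenius $\pi$ with $q/\pi$. Up to positive rational factors, the polarizations of $A$ are the $\lambda_0\alpha$, where $\alpha\in\End^0A$ is symmetric and has totally positive eigenvalues.

\item[(R4)] (Honda, Tate, Shimura--Taniyama; see \cite{Tate} and \cite[\S1.6, \S2.1]{CCO}.) Let $B$ be simple with non-real Weil number $\pi$. There are a CM field $L$ with $K\subseteq L\subseteq\End^0B$ and $[L:K]=e$, and an abelian variety $\widetilde B$ over $\overline{\bQ}_p$ with complex multiplication by $L$, whose reduction is $L$-linearly isogenous to $B_{\bar k}$. For each prime $u\mid p$ of $L$, the CM type $\Phi\subset\Hom(L,\overline{\bQ}_p)$ of $\widetilde B$ has exactly $[L_u:\bQ_p]\,u(\pi)/u(q)$ elements inducing $u$.

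\item[(R5)] (H\"ilbert reciprocity and its converse \cite[71:18, 71:19]{OMeara}.) Let $K/K^+$ be a CM extension and $\eta=\prod_v\eta_v$ its quadratic character on the id\`eles of $K^+$. Then $\eta$ is trivial on $(K^+)^\times$. For any finite set $Z$ of non-split finite places with an even number of elements, there is a totally positive $a\in K^+$ such that $\eta_v(a)=-1$ exactly for $v\in Z$.
\end{enumerate}
Recall that $\eta_v$ is trivial at a split place, is $(-1)^{v(-)}$ at an inert place, and is the sign at a real place.

Now let $\CC$ and $R=\bZ[F,V]$ be as in the introduction. The ring $R$ acts on every member of $\CC$ and on its finite subquotients, through the Frobenius and the Verschiebung relative to $k$. All homomorphisms respect this action, and Cartier duality exchanges $F$ and $V$. Each simple finite subquotient is killed by a unique maximal ideal. Subgroup schemes of order prime to $p$ are the same as finite $R$-submodules of $A(\bar k)$, and $M(\lambda)$ is a symplectic $R$-module.

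A maximal ideal $\fm=\bar\fm$ containing $p$ contains $FV=q$, hence both $F$ and $V$. So it is not unitary. We define the \emph{parity vector} of a polarization by
\[
\partial(\lambda)\coloneqq\bigl(m_\fm(\ker\lambda)\bmod2\bigr)_\fm\in\bigoplus_{\fm\text{ unitary}}\bZ/2 .
\]
It depends only on $M(\lambda)$.

\begin{proposition}\label{prop:kernels}
The parity vector is invariant under pullback along isogenies. A finitely supported function $\mu\geq0$ is of the form $\fm\mapsto m_\fm(\ker\lambda)$, for a polarization $\lambda$ of a member of $\CC$, if and only if
\begin{enumerate}
\item $\mu(\fm)=\mu(\bar\fm)$ for all $\fm$,
\item $\mu(\fm)$ is even for all non-unitary $\fm=\bar\fm$, and
\item $(\mu(\fm)\bmod 2)_{\fm\text{ unitary}}$ is the parity vector of a polarization of a member of $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(Compare \cite{Howe96}.) For an isogeny $f$, the kernel of $f^\vee$ is the Cartier dual of $\ker f$. Hence
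\begin{equation}\label{eq:pullback}
m_\fm(\ker f^\vee\lambda f)=m_\fm(\ker\lambda)+m_\fm(\ker f)+m_{\bar\fm}(\ker f),
\end{equation}
which proves the first claim.

\textit{(Step 1)} Call $\lambda$ \emph{minimal} if its kernel has no non-zero isotropic subgroup scheme. By (R2), every polarization is a pullback of a minimal one. Let $\lambda$ be minimal and suppose $S\subseteq\ker\lambda$ is simple of $p$-power order, killed by $\fm$. The pairing gives a non-zero map from $S$ to its Cartier dual, which is killed by $\bar\fm$. So $\fm=\bar\fm$, and $F$ and $V$ both vanish on $S$. Then $S\cong\alpha_p$ has prime order and is isotropic by (R2), a contradiction. Thus $\ker\lambda$ has order prime to $p$. By Lemma \ref{lem:anisotropic}, its multiplicity function is the indicator function of the support of $\partial(\lambda)$. Together with \eqref{eq:pullback}, this shows that the three conditions are necessary.

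\textit{(Step 2)} Suppose $\mu$ satisfies them. Choose a minimal $\lambda$ with the parity vector in (3). Then $\mu$ is the sum of the multiplicity function of $\ker\lambda$ and finitely many functions $[\fm]+[\bar\fm]$, where $[\fm]$ is the indicator function of $\fm$. By \eqref{eq:pullback} it remains to find, for any $A\in\CC$ and any $\fm$, an isogeny $A'\to A$ whose kernel is simple and killed by $\bar\fm$. Let $\ell$ be the residue characteristic of $\fm$; we allow $\ell=p$. The ring $R\otimes\bZ_\ell$ acts faithfully on the $\ell$-divisible group of $A^\vee$. So the direct factor belonging to $\fm$ is non-zero and contains a simple subgroup scheme $S$. Take the dual of $A^\vee\to A^\vee/S$.
\end{proof}

\section{Adelic blocks}

In this section $\pi$ is rigid. Write $\OO=\OO_K$ and $g_0=[K^+:\bQ]$, and let $\fd$ be the different of $K/\bQ$. With $P$ the minimal polynomial of $\pi+\bar\pi$, put
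\[
\delta\coloneqq(\pi-\bar\pi)\,P'(\pi+\bar\pi),\qquad
\Psi\coloneqq\{\sigma\colon K\to\bC\mid\operatorname{Im}\sigma(\delta)>0\}.
\]
Since $\bar\delta=-\delta$, the set $\Psi$ is a CM type of $K$. Let $\Psi_\Sigma$ be the set of embeddings $K\to\bC\cong\overline{\bQ}_p$ which induce a prime in $\Sigma$.

\begin{lemma}\label{lem:rigid}
No prime of $K$ is ramified, all primes above $p$ are split, and $g_0$ is even. Moreover, $N_\Sigma$ is a non-zero integer, and its sign is $(-1)^t$ with $t=\#(\Psi\setminus\Psi_\Sigma)$.
\end{lemma}

\begin{proof}
Conjugation acts trivially modulo a ramified prime. A prime $w=\bar w$ above $p$ contains both $\pi$ and $\bar\pi$. In either case the prime would divide $\pi-\bar\pi$, contrary to rigidity. In particular $\Psi_\Sigma$ is a CM type. Next, $\eta_v(-1)=1$ at all finite places, so (R5) gives $(-1)^{g_0}=1$.

The product of the $\sigma(\delta)$ over $\sigma\in\Psi$ is $i^{g_0}=(-1)^{g_0/2}$ times a positive number. As $P$ has only real roots, the norm of $P'(\pi+\bar\pi)$ has sign $(-1)^{g_0(g_0-1)/2}=(-1)^{g_0/2}$. Therefore $\prod_{\sigma\in\Psi}\sigma(\pi-\bar\pi)$ is real and positive. Conjugating one embedding changes the sign of this product, so
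\[
N_\Sigma=\prod_{\sigma\in\Psi_\Sigma}\sigma(\pi-\bar\pi)
\]
is real of sign $(-1)^t$. Finally, the ideal $(\pi-\bar\pi)$ is stable under conjugation, and $K/K^+$ is unramified at all finite places. So this ideal is extended from $K^+$, and its absolute norm $N_\Sigma^2$ is a perfect square.
\end{proof}

Let $\bA_K$ be the ad\`eles of $K$. Let $\chi\colon\bA_\bQ\to\bT$ be the standard character, which is trivial on $\bQ$ and has kernel $\bZ_\ell$ on each $\bQ_\ell$.

\begin{definition}
For a hermitian matrix $H\in\GL_n(\bA_K)$, the \emph{symplectic adelic block} $X_H$ is the module $\bA_K^n$ with the form
\[
b(x,y)=\chi\bigl(\Tr_{K/\bQ}(\delta^{-1}x^{\mathsf T}H\bar y)\bigr).
\]
Its \emph{class} is $\cl(X_H)\coloneqq\eta(\det H)\in\{\pm1\}$. Its \emph{index} $\ind(X_H)$ is the number of negative eigenvalues of $H$, summed over the real places of $K^+$.
\end{definition}

The underlying module is an adelic block in the sense of \cite{BHR}, and the class depends only on the id\`ele class of $\det H$. Write $X_H^{\mathrm{fin}}$ for the orthogonal summand belonging to the finite places. For a finite $\OO$-module $M$, put
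\[
\nu(M)\coloneqq\sum_{w\text{ inert}}m_w(M).
\]
The class can be evaluated from the discrete side and from the compact side.

\begin{proposition}\label{prop:class}
Let $X=X_H$ be a symplectic adelic block.
\begin{enumerate}
\item If $H\in\GL_n(K)$, so that $K^n\subset X$ is a discrete Lagrangian, then $\cl(X)=1$.
\item If $C\subset X^{\mathrm{fin}}$ is a compact open isotropic $\OO$-submodule, then
\[
\cl(X)=(-1)^{\nu(C^\perp/C)+\ind(X)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is (R5). We prove the second.

\textit{(Step 1)} By Lemma \ref{lem:ends} we may take $C=N\widehat\OO^n$ for a sufficiently divisible integer $N$. Then $C^\perp$ consists of the $y$ with $H\bar y\in N^{-1}\delta\fd^{-1}\widehat\OO^n$. For inert $w$ this gives
\[
m_w(C^\perp/C)=w(\det H)+n\bigl(2w(N)+w(\fd)-w(\delta)\bigr).
\]
Summing over $w$, we get
\begin{equation}\label{eq:c}
\nu(C^\perp/C)\equiv\sum_{w\text{ inert}}w(\det H)+nc\pmod2,\qquad c\coloneqq\sum_{w\text{ inert}}\bigl(w(\fd)-w(\delta)\bigr).
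\end{equation}
There are no ramified primes, and the real places contribute $(-1)^{\ind(X)}$ to $\eta(\det H)$. So it suffices to show that $c$ is even.

\textit{(Step 2)} Take $n=1$ and $H=1$. The order $R_0=\bZ[\pi,\bar\pi]$ is obtained from $\bZ$ by two monogenic extensions: first adjoin a root $\pi+\bar\pi$ of $P$, and then a root of $x^2-(\pi+\bar\pi)x+q$. Euler's formula for the dual of a power basis, used twice, shows that the trace dual of $R_0$ is $\delta^{-1}R_0$. This says that $R_0\otimes\widehat\bZ$ is a compact open Lagrangian $R_0$-submodule of $X^{\mathrm{fin}}$. By Lemma \ref{lem:ends} for the ring $R_0$, the number $m_\fm(C^\perp/C)$ is even for every unitary $\fm\subset R_0$. By rigidity, no inert prime divides $\pi-\bar\pi$, so each inert prime lies above a unitary ideal of $R_0$. Summing Lemma \ref{lem:restriction} over these ideals shows that $\nu(C^\perp/C)$ is even. Now \eqref{eq:c} shows that $c$ is even.
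\end{proof}

\section{Computation of the obstruction}\label{sec:computation}

Let $\pi$ be any non-real Weil number, and let $A$ be isogenous to a power of the corresponding simple variety. After an isogeny we may assume that $\OO_K\subseteq\End A$. Then $M(\lambda)$ is a symplectic $\OO_K$-module for every polarization $\lambda$ of $A$. Let $I$ be the set of inert primes of $K$ which do not divide $\pi-\bar\pi$. It is infinite by Chebotarev's theorem, and it contains no prime above $p$. Put
\[
\underline\nu(\lambda)\coloneqq\bigl(m_w(M(\lambda))\bmod2\bigr)_{w\in I}\in\bigoplus_{w\in I}\bZ/2 .
\]

\begin{proposition}\label{prop:variation}
If $\pi$ is not rigid, every vector in $\bigoplus_I\bZ/2$ is of the form $\underline\nu(\lambda)$. If $\pi$ is rigid, the vectors $\underline\nu(\lambda)$ form one coset of the subgroup of vectors with coordinate sum zero.
\end{proposition}

\begin{proof}
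(Step 2 is a weak form of Howe's theorem on reduced norms of positive elements \cite{Howe96}.)

\textit{(Step 1)} Fix a polarization $\lambda_0$. Let $E=\End^0A$, of degree $d$ over $K$, and let $\nr$ be its reduced norm. Suppose $\alpha\in\End A$ is symmetric with totally positive eigenvalues. Then $\nr(\alpha)\in K^+$ is totally positive. For $w\in I$ it equals the determinant of $\alpha$ on the $w$-part of the Tate module, by (R1). Thus
\begin{equation}\label{eq:nr}
m_w(M(\lambda_0\alpha))=m_w(M(\lambda_0))+w(\nr\alpha).
\end{equation}
Multiplying a polarization by the square of an integer does not change $\underline\nu$. So by (R3), the vectors $\underline\nu(\lambda)-\underline\nu(\lambda_0)$ are exactly the vectors $(w(\nr\alpha)\bmod 2)_{w\in I}$, for symmetric $\alpha\in E$ with totally positive eigenvalues. If $\pi$ is rigid, $I$ consists of all non-split primes, and these vectors have sum zero by (R5).

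\textit{(Step 2)} Let $Z$ be a non-empty finite set of non-split finite places of $K^+$, of even cardinality. We construct $\alpha$ as above such that $\eta_v(\nr\alpha)=-1$ exactly for $v\in Z$.

Let $v\in Z$ and let $w$ be the prime above it. If $w\mid p$, then $w(\pi)/w(q)=\frac12$ and $[K_w:\bQ_p]$ is even. So by (R1), $E$ splits at $w$ in all cases. On $E\otimes_KK_w\cong M_d(K_w)$, the Rosati involution is the adjoint for a hermitian form. Using an orthogonal basis, we find a symmetric element with $d$ distinct eigenvalues in $K^+_v$. This is an open condition on symmetric elements. By weak approximation, some symmetric $\beta\in E$ satisfies it at all $v\in Z$.

The algebra $K^+[\beta]$ is \'etale of degree $d$ over $K^+$ and consists of symmetric elements. On it, $\nr$ agrees with the norm to $K^+$. Its factors are totally real, because the involution is positive, and the places of $Z$ split completely in them. Let $Q$ be one factor, and choose one place of $Q$ above each $v\in Z$. By (R5) for $QK/Q$, there is a totally positive $a\in Q$ at which the local characters of $QK/Q$ take the value $-1$ exactly at the chosen places. Let $\alpha\in K^+[\beta]$ be $a$ in the factor $Q$ and $1$ in the others. Then $\nr\alpha=\Nm_{Q/K^+}(a)$. The norm compatibility of the local characters shows that $\alpha$ has the required property.

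\textit{(Step 3)} By Step 2, every vector of sum zero occurs as a difference $\underline\nu(\lambda)-\underline\nu(\lambda_0)$. If $\pi$ is not rigid, there is a non-split prime outside $I$. Adding it to $Z$ produces the vectors of sum one as well.
\end{proof}

We now identify the coset.

\begin{theorem}\label{thm:sign}
Let $B$ be simple with rigid Weil number $\pi$, and suppose $\OO_K\subseteq\End B$. For every polarization $\lambda$ of $B$ and every choice of $\Sigma$,
\[
(-1)^{\nu(M(\lambda))}=(-1)^{d_\Sigma}\,\sgn(N_\Sigma)^e .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:variation}, it is enough to treat one polarization.

\textit{(Step 1)} Choose $L$, $\widetilde B$ and $\Phi$ as in (R4), and regard $\widetilde B$ as a complex abelian variety. Identify $H_1(\widetilde B(\bC),\bQ)$ with $L$. By the theory of complex multiplication, $\widetilde B$ has a polarization whose Riemann form is, up to a sign convention,
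\[
\psi(x,y)=\Tr_{L/\bQ}(\xi x\bar y),\qquad\bar\xi=-\xi,\qquad\operatorname{Im}\varphi(\xi)>0\text{ for all }\varphi\in\Phi .
\]
Reduce this polarization and pull it back along an $L$-linear isogeny to get a polarization $\lambda$ of $B_{\bar k}$. It satisfies $\lambda a=(\bar a)^\vee\lambda$ for all $a\in L$. The Frobenius of $B^\vee$ is $(\bar\pi)^\vee$, so the case $a=\pi$ says that $\lambda$ commutes with Frobenius. Hence $\lambda$ is defined over $k$.

The comparison of singular and \'etale homology, specialization, and the isogeny together give an $L$-linear isomorphism
\begin{equation}\label{eq:comparison}
T^pB\otimes\bQ\;\cong\;L\otimes\prod\nolimits_{\ell\neq p}\bZ_\ell .
\end{equation}
It carries the Weil pairing of $\lambda$ to $\pm\psi$. The sign has no effect on orthogonal complements.

\textit{(Step 2)} Choose a $K$-basis of $L$. Let $H\in\GL_e(K)$ be the Gram matrix of the hermitian form
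\[
(x,y)\longmapsto\delta\Tr_{L/K}(\xi x\bar y).
\]
Then $X=X_H$ is $L\otimes\bA_\bQ$ with the form $\chi\circ\psi$, and $L$ is a discrete Lagrangian in it. Choose any compact open isotropic $\OO_K$-submodule $C_p\subset L\otimes\bQ_p$. By \eqref{eq:comparison}, $C=T^pB\times C_p$ is a compact open isotropic submodule of $X^{\mathrm{fin}}$. By (R2), $C^\perp/C$ is the direct sum of $M(\lambda)$ and a $p$-group. The latter does not contribute to $\nu$, since all primes above $p$ are split. The two parts of Proposition \ref{prop:class} now give
\begin{equation}\label{eq:index}
\nu(M(\lambda))\equiv\ind(X)\pmod2 .
\end{equation}

\textit{(Step 3)} For $\sigma\colon K\to\bC$, let $r_\sigma$ be the number of $\varphi\in\Phi$ which extend $\sigma$. Then $r_\sigma+r_{\bar\sigma}=e$. The real places of $K^+$ correspond to the elements $\sigma\in\Psi$. At such a place our hermitian form is diagonal, with entries $\sigma(\delta)\varphi(\xi)$, where $\varphi$ runs through the $e$ extensions of $\sigma$ to $L$. Both factors are purely imaginary and $\operatorname{Im}\sigma(\delta)>0$. So the entry is negative exactly if $\varphi\in\Phi$, and
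\[
\ind(X)=\sum_{\sigma\in\Psi}r_\sigma .
\]
On the other hand, the last statement of (R4) gives
\[
\sum_{\sigma\in\Psi_\Sigma}r_\sigma=\sum_{w\in\Sigma}\sum_{u\mid w}[L_u:\bQ_p]\frac{w(\pi)}{w(q)}=d_\Sigma .
\]
The CM type $\Psi_\Sigma$ arises from $\Psi$ by conjugating $t$ elements. Each conjugation changes the sum by $r_{\bar\sigma}-r_\sigma\equiv e\pmod 2$. Thus $\ind(X)\equiv d_\Sigma+te\pmod 2$. Combine this with \eqref{eq:index} and Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
\textit{(Step 1)} The left side in Theorem \ref{thm:sign} does not involve $\Sigma$, so $\varepsilon(\pi)$ is well defined. Choose the $B_i$ with $\OO_{K_i}\subseteq\End B_i$, and put $A_i=B_i^{n_i}$. Since $\partial$ is invariant under pullback, every parity vector occurring in $\CC$ occurs on $\prod_iA_i$. There are no non-zero maps $A_i\to A_j^\vee$ for $i\neq j$, so the polarizations of this variety are the products of polarizations $\lambda_i$ of the $A_i$. Hence the set of parity vectors in $\CC$ is $\mathcal P=\sum_i\mathcal P_i$, where $\mathcal P_i$ is the set of vectors $(m_\fm(\ker\lambda_i)\bmod 2)_{\fm\text{ unitary}}$.

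\textit{(Step 2)} If $\pi_i$ is real, $F-V$ is zero on $A_i$. No unitary ideal contains $F-V$, so $\mathcal P_i=\{0\}$. Suppose $\pi_i$ is not real, and let $I_i$ be the set $I$ for $\pi_i$. An inert prime of $K_i$ lies above a unitary ideal of $R$ if and only if it belongs to $I_i$. By Lemma \ref{lem:restriction}, $\mathcal P_i$ is therefore the image of the set of all $\underline\nu(\lambda_i)$ under the map
\[
\bigoplus_{I_i}\bZ/2\longrightarrow\bigoplus_{U_i}\bZ/2
\]
induced by the surjection $I_i\to U_i$. We apply Proposition \ref{prop:variation}. If $\pi_i$ is not rigid, $\mathcal P_i$ consists of all vectors supported on $U_i$. If $\pi_i$ is rigid, it consists of the vectors $x$ supported on $U_i$ with
\[
\prod_\fm(-1)^{x_\fm}=\varepsilon(\pi_i)^{n_i}.
\]
Here the right side is found by applying Theorem \ref{thm:sign} to each factor of a product polarization of $B_i^{n_i}$.

\textit{(Step 3)} The sets $U_\Gamma$ are pairwise disjoint. As $\Gamma$ is connected, the vectors of sum zero on the various $U_i\subseteq U_\Gamma$ generate all vectors of sum zero on $U_\Gamma$. Consequently $\mathcal P$ consists of the vectors $x$ supported on $\bigcup_iU_i$ such that $\prod_{\fm\in U_\Gamma}(-1)^{x_\fm}=\varepsilon(\Gamma)$ for each rigid $\Gamma$. Proposition \ref{prop:kernels} now gives the criterion of Theorem \ref{thm:C}. A simple group scheme killed by a unitary $\fm$ has order $\#(R/\fm)$, which gives the least degree. Theorem \ref{thm:B} is the case $\mu=0$, and Theorem \ref{thm:A} is the case $r=n_1=1$ of Theorem \ref{thm:B}.
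\end{proof}

\begin{example}
Take $q=7$ and $\pi=\frac12(\sqrt{21}+\sqrt{-7})$, a root of $x^4-7x^2+49$. Here $K=\bQ(\sqrt{-3},\sqrt{-7})$ and $\pi-\bar\pi=\sqrt{-7}$. As $7$ splits in $\bQ(\sqrt{-3})$, the number $\pi$ is rigid. We find $e=1$, $d_\Sigma=1$ and $N_\Sigma=7$. So the corresponding surface $B$ is obstructed, in agreement with \cite{HMNR}.

Let $E_s$ be an elliptic curve of trace $s$ over $\bF_7$, where $|s|\leq5$. Its Weil number is not rigid, since $g_0=1$ is odd. Thus $B\times E_s$ is isogenous to a principally polarized variety if and only if the two vertices are joined by an edge. The residue characteristic $\ell$ of an edge must divide $s^2-21$. For $|s|=0,1,2,3,4$ the primes $\ell=3,5,17,3,5$ do give an edge, because $s^2-28\equiv-7$ is a non-square modulo $\ell$. For $|s|=5$ the only candidate is $\ell=2$, and the primes of $K$ above $2$ are split. So the class of $B\times E_s$ is obstructed precisely for $s=\pm5$.
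\end{example}

\section{A corollary regarding the middle coefficient}

If no slope equals $\frac12$ and $p$ is odd, the sign can be found without factoring over $\bQ_p$.

\begin{corollary}\label{cor:middle}
Let $p$ be odd, and let $B$ be simple with rigid Weil number $\pi$ and no slope equal to $\frac12$. Let $a$ be the middle coefficient of the characteristic polynomial of Frobenius, and let $N$ be the positive square root of $\Nm_{K/\bQ}(\pi-\bar\pi)^e$. Then the $p$-part of $a$ is $q^d$ for an integer $d$, the rational number $N/a$ is a $p$-adic unit, and
\[
\varepsilon(\pi)\equiv(-1)^dN/a\pmod p .
\]
\end{corollary}

\begin{proof}
Take for $\Sigma$ the primes with $w(\pi)/w(q)<\frac12$. The dimension $g=eg_0$ of $B$ is even, so $a$ is the $g$-th elementary symmetric function of the $2g$ eigenvalues of Frobenius. Let $\alpha_1,\dots,\alpha_g$ be the eigenvalues of slope less than $\frac12$. Their product is the unique term of least valuation in $a$, and it has the valuation of $q^{d_\Sigma}$. So $d=d_\Sigma$. Moreover,
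\[
N_\Sigma^e=\prod_j\alpha_j\cdot\prod_j\bigl(1-q/\alpha_j^2\bigr),
\]
and each $q/\alpha_j^2$ has positive valuation. Hence $N_\Sigma^e/a\equiv1\pmod p$. Now use $N=\sgn(N_\Sigma)^eN_\Sigma^e$.
\end{proof}

For ordinary $B$ we have $d=0$, and the condition $\varepsilon(\pi)=1$ becomes $N\equiv a\pmod p$. This recovers the criterion of \cite{Howe95} in odd characteristic. The factor $(-1)^d$ is invisible in the ordinary case. In the next example it is the only source of the obstruction.

\begin{example}
Let $q=3^8$, let $\zeta$ be a primitive $20$-th root of unity, and put
\[
\omega=(2+\sqrt{-5})^2=-1+4\sqrt{-5},\qquad\pi=9\omega\zeta\in\bQ(\zeta).
\]
Then $\pi\bar\pi=q$. The decomposition field of $3$ in $\bQ(\zeta)$ is $\bQ(\sqrt{-5})$. So there are two conjugate primes above $3$, each of local degree $4$, and $\pi$ has valuations $6$ and $2$ at them. An automorphism fixing $\pi$ fixes these primes, hence $\omega$, hence $\zeta$. Thus $K=\bQ(\zeta)$. By (R1) we have $e=1$, and the corresponding variety is a fourfold with slopes $\frac14$ and $\frac34$. This Newton polygon forces it to be absolutely simple. Using $\omega+\bar\omega=-2$ and $\omega\bar\omega=81$, we compute
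\[
N_\Sigma=\Nm_{K/\bQ(\sqrt{-5})}(\pi-\bar\pi)
=3^8\bigl(\omega^4-\omega^3\bar\omega+\omega^2\bar\omega^2-\omega\bar\omega^3+\bar\omega^4\bigr)=3^8\cdot41\cdot761 .
\]
The primes $41$ and $761$ are $1$ modulo $20$, so they split completely in $K$. Hence $\pi$ is rigid. Since $N_\Sigma>0$ and $d_\Sigma\in\{1,3\}$, we get $\varepsilon(\pi)=-1$. No variety isogenous to this fourfold over $\bF_{3^8}$ has a principal polarization.
\end{example}

\section{Quadratic Reciprocity Law (supersingular classes)}

For suitable supersingular classes, the sign can be evaluated in closed form.

\begin{theorem}
Suppose $q$ is a square. Let $\ell_1,\ell_2$ be distinct odd primes different from $p$, and let $2^{a_i}$ be the $2$-part of the order of $p$ modulo $\ell_i$. Number the primes so that $a_1\leq a_2$. Let $\zeta$ be a primitive $\ell_1\ell_2$-th root of unity. The simple isogeny class with Weil number $\pi=\sqrt q\,\zeta$ fails to contain a principally polarized variety if and only if
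\[
a_1<a_2\qquad\text{and}\qquad\Bigl(\frac{\ell_1}{\ell_2}\Bigr)=-1 .
\]
In that case the varieties in the class have dimension $\frac12(\ell_1-1)(\ell_2-1)$.
\end{theorem}

\begin{proof}
We have $K=\bQ(\zeta)$ and $g_0=\frac12(\ell_1-1)(\ell_2-1)$. The element $\zeta-\zeta^{-1}$ is a unit, so only primes above $p$ divide $\pi-\bar\pi$. Let $D\subseteq\bF_{\ell_1}^\times\times\bF_{\ell_2}^\times$ be the subgroup generated by $p$. Then $\pi$ is rigid if and only if $-1\notin D$. By (R1), $e=1$ if $\#D$ is even, and $e=2$ otherwise. In the rigid case, $d_\Sigma=eg_0/2$.

If $a_1=a_2>0$, then $-1\in D$ and $\pi$ is not rigid. If $a_1=a_2=0$, then $\pi$ is rigid, $e=2$, and $d_\Sigma=g_0$ is even. So $\varepsilon(\pi)=1$.

Suppose $a_1<a_2$. The element of order two in $D$ is $\tau=(1,-1)$. Thus $\pi$ is rigid and $e=1$. Up to the positive factor $q^{g_0/2}$, the integer $N_\Sigma$ is the product of the $\sigma(\zeta-\zeta^{-1})$ over the $\tau$-stable CM type $\Psi_\Sigma$. Any two $\tau$-stable CM types differ in an even number of elements, so they give the same product. Let $\zeta_j$ be a primitive $\ell_j$-th root of unity. We may use the type which sends $\zeta$ to the $\zeta_1^u\zeta_2^v$ with $0<u<\ell_1/2$ and $0<v<\ell_2$. This yields
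\[
q^{-g_0/2}N_\Sigma=\prod_u\prod_v\bigl(\zeta_1^u\zeta_2^v-\zeta_1^{-u}\zeta_2^{-v}\bigr)
=\prod_u\frac{\zeta_1^{u\ell_2}-\zeta_1^{-u\ell_2}}{\zeta_1^u-\zeta_1^{-u}}=\Bigl(\frac{\ell_2}{\ell_1}\Bigr),
\]
where the last equality is Gauss's lemma, in the form used by Eisenstein. Since $d_\Sigma=\frac14(\ell_1-1)(\ell_2-1)$, quadratic reciprocity gives
\[
\varepsilon(\pi)=(-1)^{\frac{\ell_1-1}2\cdot\frac{\ell_2-1}2}\Bigl(\frac{\ell_2}{\ell_1}\Bigr)=\Bigl(\frac{\ell_1}{\ell_2}\Bigr).
\]
Theorem \ref{thm:A} finishes the proof.
\end{proof}

For instance, $p=2$ and $(\ell_1,\ell_2)=(3,5)$ give an obstructed supersingular fourfold over $\bF_4$. Keeping $p=2$ and $\ell_1=3$, every prime $\ell_2\equiv5\pmod{24}$ has $a_2=2$ and $\bigl(\frac{3}{\ell_2}\bigr)=-1$. So over $\bF_4$ there are simple supersingular isogeny classes of arbitrarily large dimension which contain no principally polarized variety, and hence no Jacobian.

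\end{document}
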